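\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\paragraph}{%
	\@startsection{paragraph}{4}{\z@}%
	{1.5ex plus .5ex minus .2ex}{-1em}%
	{\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\divi}{div}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Fano plane and $\overline M_{0,7}$]{A short proof, via the Fano plane, that $\overline M_{0,7}$ is not a Mori Dream Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Label seven vectors in a plane by the points of the Fano plane. The linear relations along the seven lines form a $7\times7$ matrix of rank five. We show that transposing this matrix defines an involution of $\overline M_{0,7}$ which is an isomorphism in codimension one. Its composite with a relabelling moves a boundary divisor through infinitely many rigid extremal prime divisors $D_n$. This gives an elementary proof, the same in all characteristics, of Braun's theorem that $\overline M_{0,7}$ has a non-polyhedral pseudoeffective cone and is not a Mori Dream Space.
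\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The question whether the moduli space $\overline M_{0,n}$ of stable $n$-pointed rational curves is a Mori Dream Space goes back to Hu-Keel~\cite{HK00}. The answer is yes for $n\le6$. For $n=6$, Castravet~\cite{Cas09} showed that the Cox ring is generated by the equations of the boundary divisors and of the Keel-Vermeire divisors~\cite{Ver02}.

In characteristic zero, Castravet-Tevelev~\cite{CT15} gave a negative answer for $n\ge134$. The bound was lowered to $13$ by Gonz\'alez-Karu~\cite{GK16} and to $10$ by Hausen-Keicher-Laface~\cite{HKL18}. Even the pseudoeffective cone fails to be polyhedral, by Castravet-Laface-Tevelev-Ugaglia~\cite{CLTU23} for $n\ge10$ and by Mullane~\cite{Mul25} for $n\ge8$.

The last case, $n=7$, was recently settled by Braun~\cite[Theorem~1]{Bra26}. He identifies a triple cover of $\overline M_{0,7}$ birationally with the variety of lines on a cubic fourfold, and then with the Hilbert square of a K3 surface. His divisors come from sections of an elliptic fibration on that surface, and characteristics two and three each need a further argument. We give a proof that stays on $\overline M_{0,7}$, makes no distinction between characteristics, and whose longest computation is a $3\times3$ determinant. It yields the following slightly stronger statement. A \textit{pseudo-automorphism} is a birational self-map that is an isomorphism in codimension one, and a prime divisor $D$ is \textit{rigid} if $|mD|=\{mD\}$ for all $m\ge1$.

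\begin{maintheorem}\label{thm}
Over an algebraically closed field of any characteristic, there are a pseudo-automorphism $\tau$ of $\overline M_{0,7}$ and a boundary divisor $D_0$ such that the prime divisors $D_n=\tau^n(D_0)$, $n\ge1$, are rigid and span pairwise distinct extremal rays of the pseudoeffective cone. Hence this cone is not polyhedral, and $\overline M_{0,7}$ is not a Mori Dream Space.
\end{maintheorem}

\paragraph{Sketch of the construction.}
Seven points of $\PP^1$ are given by vectors $v_0,\ldots,v_6$ in a plane. Each line of the Fano plane singles out three of them, and hence a linear relation. The seven relations are the rows of a square matrix of corank two. Its kernel gives back the seven points, and the kernel of its transpose gives seven new ones. This defines a birational involution $\phi$ of $\overline M_{0,7}$. By a symmetry argument, $\phi$ preserves up to a scalar a tricanonical form with simple poles, and so it cannot contract a divisor. We take for $\tau$ the composite of $\phi$ with the relabelling $i\mapsto-i$ of $\Z/7$. The divisor of one explicit rational function then shows that the degree of $D_n$ grows quadratically.

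\paragraph{Earlier ideas.}
The form $\eta$ of Section~\ref{sec:form} is the one in~\cite[\S2]{Bra26}. Lemma~\ref{lem:pseudo} is the usual discrepancy argument for Calabi-Yau pairs, which Braun applies to his cover and to the Hilbert square~\cite[Lemma~5.1 and \S7.1]{Bra26}. Matrices of three-term relations underlie the determinantal equations of Castravet-Tevelev for hypertree divisors~\cite[\S8]{CT13}, and they also occur in~\cite{ABCPT15}. Producing extremal divisors as a Cremona orbit of an exceptional divisor is classical, see~\cite{Nag60}. Mukai~\cite{Muk22} studied the birational automorphisms of the Hilbert square above, and a heuristic application of Borcherds' method~\cite{Bor87} to that fourfold is what suggested the Fano plane to us. The proof uses no result from these works. To our knowledge, the involution $\phi$ and its use here are new.

\section{A tricanonical form that detects pseudo-automorphisms}\label{sec:form}

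Let $\Bbbk$ be an algebraically closed field and $X=\overline M_{0,7}$, with marks labelled by $\Z/7=\{0,\ldots,6\}$. We represent a configuration $(p_0,\ldots,p_6)\in(\PP^1)^7$ by a $7\times2$ matrix $v$ with nonzero rows $v_i\in\Bbbk^2$. Its \textit{brackets} are $[ij]=[ij]_v:=\det(v_i,v_j)$. If $v_i=(x_i,1)$ and $v_j=(x_j,1)$, then $[ij]=x_i-x_j$.

\paragraph{The boundary.}
We recall the standard description of $X$, which is valid in every characteristic~\cite{Knu83,Kap93,Has03}. It is a smooth projective fourfold, and $X\setminus M_{0,7}$ is a simple normal crossings divisor. The components of this divisor are the $B_I=B_{I^c}$, $2\le|I|\le5$, where a node separates the marks in $I$ from the others. There are $21$ divisors $B_{ij}$ indexed by pairs and $35$ divisors $B_T$ indexed by triples. Put
$$
B:=\sum_{i<j}B_{ij}.
$$
With $p_6=\infty$, the coordinates $x_0,\ldots,x_5$ of the other marks, taken up to translation and scaling, form a point of $\PP^4$. Kapranov's construction obtains $X$ from this $\PP^4$ by blowing up in turn the points, lines and planes where five, four and three of the $x_i$ agree. In particular, linear and numerical equivalence of divisors coincide on $X$.

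Suppose $0,2\in I$ and $1,6\notin I$. Normalize $(x_0,x_1,x_6)=(0,1,\infty)$ and substitute
\begin{equation}\label{eq:chart}
x_2=t,\qquad x_i=ty_i\quad(i\in I\setminus\{0,2\}).
\end{equation}
Then $t$, the $y_i$ and the remaining $x_j$ are coordinates near a general point of $B_I=\{t=0\}$. Up to relabelling, this describes every $B_I$. Write $\Delta_I\subset(\PP^1)^7$ for the diagonal where the points labelled by $I$ coincide. We will use the following consequences.
\begin{enumerate}
\item[(a)] The order of a rational function on $X$ along $B_I$ is the order of its pullback to $(\PP^1)^7$ along $\Delta_I$.
\item[(b)] Suppose that in an arc of configurations the points labelled by $I$ collide, and no other collision occurs. Then the limit in $X$ lies on $B_I$. A general point of $B_I$ is the limit of such an arc through a general point of $\Delta_I$.
\item[(c)] The configurations in which at most one of the $21$ brackets vanishes, taken modulo $\mathrm{PGL}_2$, form an open subset $X^\circ\subset X$. The divisor $B\cap X^\circ$ is the locus where one bracket vanishes.
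\end{enumerate}

\paragraph{The form.}
With $(x_0,x_1,x_6)=(0,1,\infty)$, consider the rational section
$$
\eta:=\frac{(dx_2\wedge dx_3\wedge dx_4\wedge dx_5)^{\otimes3}}{\prod_{0\le i<j\le5}(x_i-x_j)}
$$
of $\omega_X^{\otimes3}$. Its divisor on $\PP^4$ is minus the sum of the fifteen hyperplanes $x_i=x_j$. So permuting $0,\ldots,5$ changes $\eta$ only by a scalar, and its order along any boundary divisor can be computed in a chart \eqref{eq:chart}. For $|I|=m$ this order is $3(m-2)-\binom m2$, which equals $-1,0,0,-1$ for $m=2,3,4,5$. Therefore
\begin{equation}\label{eq:eta}
\divi_X(\eta)=-B.
\end{equation}
In particular, every permutation of the seven labels multiplies $\eta$ by a scalar.

\begin{lemma}\label{lem:pseudo}
A birational map $g:X\dashrightarrow X$ with $g^*\eta\in\Bbbk^*\eta$ is a pseudo-automorphism.
\end{lemma}

\begin{proof}
Since $X$ is smooth and projective, $g$ is defined at the generic point of every prime divisor $E$. Suppose that the closure $Z$ of the image of $E$ has codimension at least two. As $B$ has simple normal crossings, there are local coordinates $z_1,\ldots,z_4$ at a general point of $Z$ such that $z_1,z_2$ vanish on $Z$ and $B\subset\{z_1z_2z_3z_4=0\}$. By \eqref{eq:eta},
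$$
\eta=u\,(z_1z_2z_3z_4)^2\Bigl(\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_4}{z_4}\Bigr)^{\otimes3}
$$
with $u$ regular. Let $t$ be a local equation of $E$. At the generic point of $E$, each $g^*(dz_i/z_i)$ is an integer multiple of $dt/t$ plus a regular form. The wedge product of these four forms thus has at most a simple pole along $E$. Since $g^*z_1$ and $g^*z_2$ vanish on $E$, the order of $g^*\eta$ along $E$ is at least $4-3=1$. This is impossible, because $\eta$ vanishes along no divisor. Hence $g$ contracts no divisor, and the same applies to $g^{-1}$.
\end{proof}

\section{Transposing the Fano matrix is a birational involution}\label{sec:fano}

The sets $L_i:=\{1-i,\,2-i,\,4-i\}\subset\Z/7$ are the \textit{lines} of a Fano plane:
$$
L_0,\ldots,L_6\ =\ 124,\ \ 013,\ \ 602,\ \ 561,\ \ 450,\ \ 346,\ \ 235 .
$$
Two labels lie on exactly one line, and two lines share exactly one label. The numbering is chosen so that
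\begin{equation}\label{eq:symmetric}
j\in L_i\iff i\in L_j.
\end{equation}
Any three vectors in a plane satisfy $[bc]v_a+[ca]v_b+[ab]v_c=0$. Writing this relation for $L_i$ in row $i$, we obtain the \textit{Fano matrix}
$$
M(v):=\begin{pmatrix}
0&[24]&[41]&0&[12]&0&0\\
{}[13]&[30]&0&[01]&0&0&0\\
{}[26]&0&[60]&0&0&0&[02]\\
0&[56]&0&0&0&[61]&[15]\\
{}[45]&0&0&0&[50]&[04]&0\\
0&0&0&[46]&[63]&0&[34]\\
0&0&[35]&[52]&0&[23]&0
\end{pmatrix},\qquad M(v)\,v=0 .
$$

\paragraph{Seven Keel-Vermeire divisors.}
For a label $k$, let $kaa'$, $kbb'$, $kcc'$ be the three lines through $k$, and put
$$
Q_k:=[ab'][bc'][ca']+[a'b][b'c][c'a].
$$
This is the classical condition for three pairs of points to be in involution. It is $\mathrm{SL}_2$-invariant, linear in each $v_i$ with $i\ne k$, and independent of $v_k$.

\begin{lemma}\label{lem:Q}
Up to sign, $Q_k$ depends only on $k$, and it is irreducible. Let $T$ be a triple of labels. The order of $Q_k$ along $\Delta_T$ is zero if $k$ lies on a line joining two labels of $T$, and one otherwise.
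\end{lemma}

\begin{proof}
By invariance, $Q_k$ is determined by its restriction to $v_a=(1,0)$, $v_{a'}=(0,1)$ and $v_i=(x_i,1)$ for the other labels. This restriction is
\begin{equation}\label{eq:slice}
(x_b-x_{c'})x_c+x_b(x_{b'}-x_c)=x_bx_{b'}-x_cx_{c'} .
\end{equation}
So $Q_k$ is unchanged by $b\leftrightarrow b'$ and changes sign under $(b,b')\leftrightarrow(c,c')$. By its definition, it is also unchanged when the three pairs are permuted cyclically. These operations generate all renamings.

The polynomial \eqref{eq:slice} has order one along $x_b=x_c=0$, and it does not vanish identically on $x_b=x_{b'}=x_c$. By symmetry, this gives the stated orders when $k\notin T$. It also shows that no bracket divides $Q_k$, which settles the case $k\in T$. Finally, a dense subset of $\{Q_k=0\}$ is therefore swept out under $\mathrm{PGL}_2$ by the irreducible quadric $x_bx_{b'}=x_cx_{c'}$. Being multilinear, $Q_k$ has no repeated factor, so it is irreducible.
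\end{proof}

Let $V_k\subset X$ be the closure of the locus $Q_k=0$ in $M_{0,7}$. These are seven distinct prime divisors, obtained from Keel-Vermeire divisors on $\overline M_{0,6}$.

\paragraph{The minors.}
For $r\ne s$, let $k$ be the common label of $L_r$ and $L_s$, let $kaa'$ be the third line through $k$, and put
$$
q_{rs}:=[aa']\,Q_k .
$$
The pair $\{a,a'\}$ determines $k$ and then $\{r,s\}$. Thus $\{r,s\}\mapsto\{a,a'\}$ is a permutation of the $21$ pairs.

\begin{lemma}\label{lem:minors}
Let $v$ have rank two. Then $M(v)$ has rank five if and only if some $q_{rs}(v)$ is nonzero. In this case, let $w$ be a $7\times2$ matrix whose columns are a basis of $\ker M(v)^{\mathsf T}$. There is $\lambda\in\Bbbk^*$ such that
$$
[rs]_w=\pm\lambda\,q_{rs}(v)\qquad\text{for all }r\ne s.
$$
\end{lemma}

\begin{proof}
A subspace and its annihilator have the same Pl\"ucker coordinates up to sign. Explicitly, if $R$ is a $5\times7$ matrix with $Rv=0$, then the minor of $R$ omitting columns $i,j$ is $\pm\mu\,[ij]_v$, with $\mu$ independent of $i,j$.

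Apply this to $M(v)$ with rows $r,s$ deleted. Write $L_r=kbb'$ and $L_s=kcc'$, choosing the names so that $abc$ is a line. The remaining rows belong to the lines $kaa'$, $abc$, $ab'c'$, $a'bc'$, $a'b'c$. Omit columns $a,b$ and order the others as $k,c,a',b',c'$. Up to sign, the minor is
$$
\det\begin{pmatrix}
[aa']&0&[ka]&0&0\\
0&[ab]&0&0&0\\
0&0&0&[c'a]&[ab']\\
0&0&[bc']&0&[a'b]\\
0&[a'b']&[b'c]&[ca']&0
\end{pmatrix}=[aa'][ab]\,Q_k ,
$$
as one sees by expanding along the first column and the second row. Hence the minor of $M(v)$ omitting rows $r,s$ and any two columns $i,j$ is $\pm q_{rs}[ij]_v$. This holds for general $v$, and so identically. Since $M(v)v=0$ bounds the rank by five, the first assertion follows. For the second, fix $i,j$ with $[ij]_v\ne0$. Apply the same fact to $w$ and the matrix $M(v)^{\mathsf T}$ with rows $i,j$ deleted.
\end{proof}

\paragraph{The involution.}
Let $U\subset X^\circ$ be the dense open subset where all seven $Q_k$ are nonzero. Let $\sigma$ be the automorphism of $X$ given by $(\sigma v)_j=v_{j-1}$, so that $\sigma(B_I)=B_{I+1}$ and $\sigma(V_k)=V_{k+1}$.

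\begin{theorem}\label{thm:involution}
The assignment $v\mapsto w$ of Lemma~\ref{lem:minors} defines an automorphism $\phi$ of $U$. It preserves $B\cap U$ and satisfies $\phi^2=\mathrm{id}$ and $\phi\sigma=\sigma^{-1}\phi$.
\end{theorem}

\begin{proof}
Let $v$ represent a point of $U$. By Lemma~\ref{lem:minors}, $M(v)$ has rank five, and $w$ has exactly as many vanishing brackets as $v$. In particular, the rows of $w$ are nonzero and define a point of $X^\circ$. Rescaling the $v_i$ or changing the basis of $\Bbbk^2$ only rescales rows and columns of $M(v)$, which does not affect this point. We obtain a morphism $\phi:U\to X^\circ$ with $\phi^{-1}(B)=B\cap U$.

By \eqref{eq:symmetric}, row $k$ of $M(v)^{\mathsf T}$ is a linear relation among the three vectors $w_i$, $i\in L_k$. So is row $k$ of $M(w)$. Both rows are nonzero, since each contains three different brackets. The three vectors span $\Bbbk^2$, so the two relations are proportional. Thus
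$$
M(w)=\Lambda\,M(v)^{\mathsf T}
$$
for an invertible diagonal matrix $\Lambda$. It follows that $M(w)$ has rank five and that the columns of $\Lambda^{-1}v$ are a basis of $\ker M(w)^{\mathsf T}$. If some $Q_k(w)$ were zero, Lemma~\ref{lem:minors} applied to $w$ would give three vanishing brackets of $v$. So $w$ represents a point of $U$. Since $\Lambda^{-1}v$ and $v$ define the same configuration, $\phi^2=\mathrm{id}$.

Finally, $M(\sigma v)_{i,j}=M(v)_{i+1,j-1}$. Replacing $v$ by $\sigma v$ therefore replaces $w_i$ by $w_{i+1}$, that is, $\phi\sigma=\sigma^{-1}\phi$.
\end{proof}

\section{The involution is a pseudo-automorphism}\label{sec:pseudo}

The cyclic symmetry lets us check the hypothesis of Lemma~\ref{lem:pseudo} without computing a Jacobian.

\begin{theorem}\label{thm:pseudo}
We have $\phi^*\eta\in\Bbbk^*\eta$. Hence $\phi$ is a pseudo-automorphism of $X$.
\end{theorem}

\begin{proof}
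As $\phi$ is an automorphism of $U$ preserving $B\cap U$, equation \eqref{eq:eta} shows that $f:=\phi^*\eta/\eta$ is a unit on $U$. Regard $f$ as a rational function on $(\PP^1)^7$. The locus where two brackets vanish has codimension two, so the divisor of $f$ is $\sum_km_k\{Q_k=0\}$ for some integers $m_k$.

Since $\sigma^*\eta\in\Bbbk^*\eta$ and $\phi\sigma=\sigma^{-1}\phi$, the function $\sigma^*f$ is a scalar multiple of $f$. As $\sigma$ permutes the seven hypersurfaces cyclically, all $m_k$ are equal. A nonzero effective divisor on a projective variety is not principal. So all $m_k$ vanish and $f$ is constant.
\end{proof}

\paragraph{The action on the boundary.}
We now know that $\phi$ permutes the prime divisors of $X$. Call a triple $T$ of labels a \textit{triangle} if it is not a line. There are $28$ triangles. The \textit{sides} of $T$ are the three lines joining two of its labels, and we put $T^*:=\{i: L_i\text{ is a side of }T\}$.

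\begin{lemma}\label{lem:action}
The involution $\phi$ exchanges $V_k$ and $B_{L_k}$. It permutes the $28$ divisors indexed by triangles, by the rule $\phi(B_T)=B_{T^*}$. In particular, $\phi(B_{356})=B_{356}$.
\end{lemma}

\begin{proof}
Let $v$ be a general point of $\{Q_k=0\}$, respectively of $\Delta_T$. Suppose that the pairs with $q_{rs}(v)=0$ are exactly the pairs contained in a set $S$ of three or four labels. By Lemma~\ref{lem:minors}, $M$ has rank five near $v$, so $w$ can be chosen to vary regularly there. At $v$ itself, the points of $w$ labelled by $S$ collide and no others do. By (b), $\phi$ maps a general point of $V_k$, respectively of $B_T$, into $B_S$. By Theorem~\ref{thm:pseudo}, the image divisor is then $B_S$. It remains to find $S$.

At a general point of $\{Q_k=0\}$, no bracket and no other $Q_l$ vanishes. So $q_{rs}=0$ exactly when $L_r$ and $L_s$ both contain $k$. By \eqref{eq:symmetric}, $S=L_k$.

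Now let $T$ be a triangle. Each label in $T$ lies on two sides, three further labels lie on one side each, and the last label $l$ lies on none. By Lemma~\ref{lem:Q}, the only factors of the $q_{rs}$ vanishing on $\Delta_T$ are $Q_l$ and the three brackets within $T$. So $q_{rs}$ vanishes on $\Delta_T$ exactly when $L_r$ and $L_s$ meet in $l$, or are the two other lines through the third label of a side. Equivalently, neither $L_r$ nor $L_s$ is a side. Thus $S$ is the complement of $T^*$, and $B_S=B_{T^*}$.

The triple $T^*$ is again a triangle, because $\phi$ sends the divisors indexed by lines to the $V_k$. Finally, the sides of $356$ are $L_3=561$, $L_5=346$ and $L_6=235$.
\end{proof}

\section{An infinite orbit of divisors and proof of the main theorem}\label{sec:orbit}

Let $\iota$ be the automorphism of $X$ induced by the relabelling $i\mapsto-i$, and put
$$
\tau:=\phi\circ\iota,\qquad D_n:=\tau^n(B_{124}),\qquad F_n:=\sum_{j\in\Z/7}\sigma^j(D_n).
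$$
Both $\phi$ and $\iota$ conjugate $\sigma$ to $\sigma^{-1}$. So the pseudo-automorphism $\tau$ commutes with $\sigma$, and $\tau(F_n)=F_{n+1}$. Since $\iota$ exchanges $B_{124}$ and $B_{356}$, Lemma~\ref{lem:action} gives $D_1=B_{356}$ and $D_2=V_0$. Hence
$$
F_0=\sum_iB_{L_i},\qquad F_1=\sum_iB_{-L_i},\qquad F_2=\sum_kV_k .
$$
Let $A$ be the sum of the $21$ divisors $B_T$, $|T|=3$, that occur in neither $F_0$ nor $F_1$. The map $\iota$ preserves $A$, since it exchanges $F_0$ and $F_1$. The map $\phi$ preserves $A$ as well. Indeed, by Lemma~\ref{lem:action} it preserves the sum $F_1+A$ over all triangles, and it preserves $F_1$ because $\phi\sigma^j(B_{356})=\sigma^{-j}(B_{356})$. Both maps also preserve $B$. Thus
$$
N:=B+2A\qquad\text{satisfies}\qquad\tau(N)=N .
$$

\begin{lemma}\label{lem:recursion}
For all $n\ge0$ we have $F_{n+2}-2F_{n+1}+F_n\sim N$. Consequently the divisors $D_n$, $n\ge1$, are pairwise distinct.
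\end{lemma}

\begin{proof}
Consider
$$
h:=\frac{Q_0Q_1\cdots Q_6}{\prod_{i<j}[ij]} .
$$
Numerator and denominator are $\mathrm{SL}_2$-invariant and have degree six in each $v_i$, so $h$ is a rational function on $X$. It has a simple zero along each $V_k$, a simple pole along each $B_{ij}$, and no other zeros or poles on $X^\circ$. Along a triple diagonal $\Delta_T$ the denominator has order three. By Lemma~\ref{lem:Q}, the numerator has order four if $T$ is a line and order one if $T$ is a triangle. So (a) gives
$$
\divi_X(h)=F_2-B+F_0-2(F_1+A)=F_2-2F_1+F_0-N .
$$
A pseudo-automorphism takes principal divisors to principal divisors. Applying $\tau^n$ proves the first assertion.

Choose an $S_7$-invariant ample class $H$ and put $d_n=H^3\cdot D_n$. Then $H^3\cdot F_n=7d_n$ and $d_0=d_1$, so the recursion gives
$$
d_n=d_0+\binom n2\frac{H^3\cdot N}{7}.
$$
Since $N$ is effective and nonzero, this is strictly increasing for $n\ge1$.
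\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
It is well known that $D_0=B_{124}$ is rigid and extremal. We recall the argument, compare~\cite[Lemma~4.1]{CC14}. In Kapranov's model, $D_0$ is the exceptional divisor over the plane $x_1=x_2=x_4$. A general fibre $C\cong\PP^1$ over this plane satisfies $D_0\cdot C=-1$. These fibres sweep out a dense subset of $D_0$, so $E\cdot C\ge0$ for every other prime divisor $E$. Every member of $|mD_0|$ must therefore contain $D_0$, and induction on $m$ gives $|mD_0|=\{mD_0\}$.

Let $\mathcal C$ be the closed convex cone spanned by the classes of the prime divisors $E\ne D_0$. The pseudoeffective cone of a projective variety contains no line. So $\mathbb R_{\ge0}[D_0]+\mathcal C$ is closed and equals $\overline{\Eff}(X)$. Suppose $[D_0]$ is the sum of two classes $a_i[D_0]+\gamma_i$ with $a_i\ge0$ and $\gamma_i\in\mathcal C$. Then
$$
(a_1+a_2-1)[D_0]+\gamma_1+\gamma_2=0 .
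$$
Intersecting with $C$ gives $a_1+a_2-1\ge0$. All three terms are thus pseudoeffective, and hence zero. So $[D_0]$ spans an extremal ray.

The pseudo-automorphism $\tau^n$ induces an automorphism of $\operatorname{Pic}(X)$ and identifies the corresponding complete linear systems. It therefore preserves $\overline{\Eff}(X)$, and every $D_n$ is rigid and spans an extremal ray. If $D_n$ and $D_m$ span the same ray, then $aD_n\sim bD_m$ for some positive integers $a,b$, and rigidity forces $D_n=D_m$. By Lemma~\ref{lem:recursion}, the rays of $D_1,D_2,\ldots$ are pairwise distinct. Hence $\overline{\Eff}(X)$ is not polyhedral.

If the Cox ring of $X$ had finitely many homogeneous generators, their degrees would span $\overline{\Eff}(X)$. So the Cox ring is not finitely generated. Since a Mori Dream Space has a finitely generated Cox ring~\cite[Proposition~2.9]{HK00}, $X$ is not one.
\end{proof}

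\end{document}
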